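\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\RR}{{\mathbb R}}
\newcommand{\TT}{{\mathbb T}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cL}{\mathcal{L}}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Convexity on symplectic Lie algebroids]{Convexity for Hamiltonian actions on log symplectic manifolds and symplectic Lie algebroids}
\author{Claude}
\date{Autonomous unpublished manuscript}

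\begin{abstract}
Guillemin, Miranda, Pires and Scott proved a convexity theorem for torus actions on $b$-symplectic manifolds with compact singular leaves. We prove convexity, and connectedness of the fibers, for every compact connected Lie group and every symplectic Lie algebroid over a compact manifold, on each invariant leaf where the anchor is injective and the action is Hamiltonian. The moment map need not be proper, and no leaf need be compact. For log symplectic manifolds with simple normal crossings we determine the moment polyhedra at infinity, and we show that the modular weights at any compact stratum span all the modular weights.
\end{abstract}

\maketitle

\section{Introduction}

When a compact connected Lie group acts on a compact connected symplectic manifold in a Hamiltonian way, the moment map has connected fibers and its image meets a Weyl chamber in a convex polytope \cite{atiyah,GS,kirwanbook,kirwan}. Compactness can be traded for properness of the moment map \cite{HNP,LMTW,sjamaar}. Without properness the conclusion fails in general, although it survives in special classes such as K\"ahler algebraic varieties and cotangent bundles \cite{knop}.

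Guillemin, Miranda, Pires and Scott \cite{GMPS} extended the abelian theorem to $b$-symplectic manifolds whose exceptional hypersurface has a compact leaf in each component. They showed that the modular weights are all zero or all nonzero, and proved convexity in each case. A version for torus actions on $b^m$-symplectic manifolds, with a compact leaf and a nonzero highest modular weight, is in \cite{GMW}. Recently Brieva, Dancer and Miranda \cite[Proposition 2.29]{BDM} obtained the dichotomy of weights on compact $b^m$-symplectic manifolds for nonabelian groups and without compact leaves. In all of this work the hypersurface is smooth. If it has normal crossings the dichotomy is false \cite[\S 6.1]{GMPS}, and the moment map may fail to be proper even when no weight vanishes: take $\log|h_1|-\log|h_2|$ on a product of two $b$-spheres. With crossings, the toric case is classified in \cite{GLPR}, and quantization is studied for proper moment maps in \cite{LLSS}.

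In this paper we prove Kirwan's theorem for all these structures at once. Let a compact connected group act on a symplectic Lie algebroid over a compact manifold, and let $W$ be an invariant leaf over which the anchor is injective, for instance a component of the complement of the exceptional hypersurface. Theorem~\ref{thm:main} says that \emph{any} moment map on $W$ has connected fibers, and that its image meets the Weyl chamber in a convex rational polyhedron. Nothing is assumed about the singular leaves, the modular weights or the behavior of the moment map at infinity. For log symplectic manifolds with simple normal crossings, Theorem~\ref{thm:weights} computes the recession cones of these polyhedra, shows how they fit together along the strata, and gives the statement that replaces the dichotomy.

The strategy is Kirwan's: we follow the gradient flow of $|\mu|^2$. In the proper case this flow converges because of a \L ojasiewicz inequality, by an argument of Duistermaat (see \cite{lerman,woodward}). For linear torus actions there is a global inequality, due to Neeman \cite{neeman} and extended by Fisher \cite{fisher}, who used it in place of properness. Our main step is a \L ojasiewicz inequality that holds on all balls of a fixed radius with the same constants and with a bounded number of critical values in each ball.

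Section~\ref{sec:prelim} fixes notation and introduces a Riemannian condition on an action that we call tameness. Section~\ref{sec:tame} proves convexity for tame actions, and Section~\ref{sec:algebroid} shows that actions on symplectic Lie algebroids are tame. Modular weights are the subject of Section~\ref{sec:weights}. In Section~\ref{sec:final} we show that bounded geometry alone does not imply convexity, and state a question that remains open.

\section{Preliminaries}\label{sec:prelim}

Throughout, $K$ is a compact connected Lie group, with exponential map $X\mapsto e^X$. We use an invariant inner product to identify $\fk^*$ with $\fk$. Fix a maximal torus $T$ and a closed Weyl chamber $\ft_+$, and let $q:\fk\to\ft_+$ send each element to its conjugate in $\ft_+$. The map $q$ commutes with translation by central elements, and the distance from $\xi\in\fk$ to the orbit of $\lambda\in\ft_+$ is $|q(\xi)-\lambda|$. A \textbf{rational polyhedron} in $\ft$ is a finite intersection of closed half-spaces whose normals lie in the integral lattice.

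Let $K$ act on a symplectic manifold $(W,\omega)$, with generating vector fields $X^\#$. A \textbf{moment map} is an equivariant map $\mu:W\to\fk$ such that $\iota_{X^\#}\omega=d\langle\mu,X\rangle$. We put
\[
\psi=q\circ\mu,\qquad \Delta=\psi(W)=\mu(W)\cap\ft_+ .
\]
Two local facts will be used. Neither requires properness.
\begin{itemize}
\item \emph{Cross-sections} \cite[\S 3.1]{LMTW}. Let $\beta=\mu(z)$. Near $z$, the set $R=\mu^{-1}(\fk_\beta)$ is a $K_\beta$-invariant symplectic submanifold with moment map $\mu|_R$, and $K$ sweeps any neighborhood of $z$ in $R$ onto a neighborhood of $z$ in $W$.
\item \emph{Local convexity} \cite[Theorem 6.5]{sjamaar}. For $x\in W$ there is a convex polyhedral cone $C_x$ with vertex $\psi(x)$ such that, for every sufficiently small invariant neighborhood $U$ of $x$, the set $\psi(U)$ is a neighborhood of the vertex in $C_x$.
\end{itemize}

A \textbf{symplectic Lie algebroid} is a Lie algebroid $A\to M$, with anchor $\rho:A\to TM$, together with a closed nondegenerate section $\omega$ of $\Lambda^2A^*$. Its \textbf{leaves} are the maximal connected integral manifolds of $\rho(A)$. If $\rho$ is injective over a leaf $W$, then $A|_W=TW$ and $(W,\omega)$ is a symplectic manifold. The $b$-, $b^m$-, log, elliptic and scattering symplectic structures are examples, as are all $E$-symplectic structures \cite{MS} and all regular Poisson structures.

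We write $a\lesssim b$ or $a=O(b)$ when $|a|\le Cb$ for a constant $C$ that does not depend on the points, the vectors or the moment map under consideration.

\begin{definition}
A symplectic action of $K$ on a connected symplectic manifold $(W,\omega)$ is \textbf{tame} if there are an invariant Riemannian metric $g$, with distance $d$, and an $\varepsilon>0$ such that:
\begin{enumerate}[(T1)]
\item $g$ is complete, with bounded sectional curvature and positive injectivity radius;
\item $|w|\lesssim|\iota_w\omega|\lesssim|w|$ for $w\in TW$;
\item $|\nabla X^\#|\lesssim|X|+|X^\#|$ at every point, for $X\in\fk$;
\item if $|X|\le\varepsilon$ and $d(x,e^Xx)\le\varepsilon$, then $|X^\#(x)|\lesssim d(x,e^Xx)$.
\end{enumerate}
\end{definition}

The vector fields $X^\#$ are allowed to be unbounded. Tameness passes to closed connected subgroups, and a product of two tame $K$-manifolds is tame.

We recall some comparison geometry. Let $g$ be complete with bounded curvature, and let $\tau_v$ be parallel transport along $\exp_y(sv)$, $0\le s\le1$. The Jacobi equation gives
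\begin{equation}\label{eq:jacobi}
\tau_v^{-1}(d\exp_y)_v\,w=w+O(|v|^2|w|)\qquad\text{for }|v|\le 1.
\end{equation}
By Klingenberg's lemma, the injectivity radius is positive if and only if the lengths of nonconstant geodesic loops have a positive lower bound. When (T1) holds there is an $r_1>0$ with two further properties. First, $\Hess\frac12d(y,\cdot)^2\ge\frac12g$ on every ball $B(y,r_1)$. Second, if a compact group of isometries has an orbit of diameter $\delta\le r_1$, then the center of mass of this orbit is a fixed point within distance $\delta$ of each of its points \cite{GK}.

\begin{lemma}\label{lem:curve}
On a manifold satisfying (T1) there is an $\varepsilon_0>0$ with the following property. If $c:[0,1]\to W$ has constant speed $m\in(0,\varepsilon_0]$ and $|\nabla_{\dot c}\dot c|\le\varepsilon_0m$, then $d(c(0),c(1))\ge m/2$, and the minimizing geodesic from $c(0)$ to $c(1)$ is not orthogonal to $\dot c(0)$.
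\end{lemma}

\begin{proof}
Let $\varphi(t)=\frac12d(c(1),c(t))^2$. For small $\varepsilon_0$ we have $\varphi''\ge\frac12m^2-\varepsilon_0m^2\ge\frac14m^2$. Since $\varphi(1)=\varphi'(1)=0$, it follows that $\varphi(0)\ge m^2/8$ and $\varphi'(0)<0$.
\end{proof}

\begin{lemma}\label{lem:bounded}
If (T1) and (T2) hold and each $X^\#$ is bounded, then the action is tame. In particular, every symplectic action on a compact connected manifold is tame.
\end{lemma}

\begin{proof}
We have $|X^\#|\lesssim|X|$. Along a unit speed geodesic $X^\#$ is a Jacobi field, so its second derivative is $O(|X|)$, and hence so is its first derivative. This proves (T3). The curve $e^{tX}x$ has constant speed $m\lesssim|X|$ and acceleration $O(|X|m)$, so Lemma~\ref{lem:curve} gives (T4).
\end{proof}

\section{The case of tame actions}\label{sec:tame}

In this section $W$ carries a tame action. We first construct slices of uniform size, then use them to control the gradient flow of $|\mu|^2$, and finally deduce convexity.

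\subsection{Slices of uniform size}

To find fixed points we shrink the orbits by Cheeger's deformation \cite{cheeger}. Give $W\times K$ the product metric, and let $K$ act freely by $k(x,a)=(kx,ak^{-1})$. The quotient map $(x,a)\mapsto ax$ is a Riemannian submersion for a unique metric $g'$ on $W$. This metric is complete and invariant, $g'\le g$, and $|X^\#|_{g'}\le|X|$. Its distance is
\begin{equation}\label{eq:cheeger}
d'(x,y)=\min_{k\in K}\big(d(x,ky)^2+d_K(1,k)^2\big)^{1/2}.
\end{equation}

\begin{lemma}\label{lem:cheeger}
The metric $g'$ satisfies (T1).
\end{lemma}

\begin{proof}
Let $\hat X$ be the vertical field on $W\times K$ generated by $X$. Then $|\hat X|^2=|X^\#|^2+|X|^2$, so (T3) gives $|\nabla\hat X|\lesssim|\hat X|$. For horizontal fields $u,w$ we have $\langle\nabla_uw,\hat X\rangle=-\langle w,\nabla_u\hat X\rangle$. The O'Neill tensor is therefore bounded, and by O'Neill's formula so is the curvature of $g'$.

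Suppose that $g'$ has a geodesic loop at $x$ of very small length $\ell>0$. It lifts to a horizontal minimizing geodesic from $(x,1)$ to a point $(e^Xx,e^{-X})$ with $|X|\le\ell$ and $d(x,e^Xx)\le\ell$. The two endpoints are distinct, so $m=|\hat X(x,1)|$ is positive, and $m\lesssim\ell$ by (T4). They are also joined by the vertical curve $(e^{tX}x,e^{-tX})$, which has speed $m$ and acceleration $O(m^2)$. This contradicts Lemma~\ref{lem:curve}.
\end{proof}

\begin{proposition}\label{prop:slice}
Every sequence in $W$ has a subsequence $(x_n)$ for which there are a closed subgroup $H\subset K$, points $y_n$ fixed by $H$, and constants $r,c>0$ with the following properties. Here $N_n\subset T_{y_n}W$ is the normal space to the orbit $Ky_n$.
\begin{enumerate}[(a)]
\item $d(x_n,Ky_n)\to0$.
\item For $v\in N_n$ with $|v|\le r$, and for $Y\in\fh$ and $Y'\in\fh^\perp$,
\[
|(Y+Y')^\#(\exp_{y_n}v)|\ge c\,(|Y\cdot v|+|Y'|).
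\]
\item The weights of a fixed maximal torus of $H$ on $T_{y_n}W$ lie in a finite set $\Lambda$ that does not depend on $n$.
\end{enumerate}
\end{proposition}

\begin{proof}
The functions $k\mapsto d'(kx_n,x_n)$ on $K$ are $1$-Lipschitz and vanish at the identity. Along a subsequence they converge uniformly, and the zero set of the limit is a closed subgroup $H$. The $d'$-diameter of $Hx_n$ tends to zero. By Lemma~\ref{lem:cheeger}, for large $n$ the center of mass $y_n$ of $Hx_n$ for $g'$ exists and is fixed by $H$, and $d'(x_n,y_n)\to0$. Now (a) follows from \eqref{eq:cheeger}. For $Y\in\fh$ the linear action of $Y$ on $T_{y_n}W$ is $\nabla Y^\#$, which is $O(|Y|)$ by (T3). This gives (c).

We claim that $|Y'|\lesssim|Y'^\#(y_n)|$ for $Y'\in\fh^\perp$ and large $n$. Otherwise, along a further subsequence, there are unit vectors $Y_n'\to Y'$ in $\fh^\perp$ with $|Y_n'^\#(y_n)|\to0$. Then $d'(e^{tY_n'}y_n,y_n)\le|t|\,|Y_n'^\#(y_n)|\to0$ for every $t$. Hence $d'(e^{tY'}x_n,x_n)\to0$, that is, $e^{tY'}\in H$. This is absurd.

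Let $m=|Y'^\#(y_n)|$ and $|v|\le1$. By the claim, (T3) and Gronwall's inequality,
\[
\tau_v^{-1}Y'^\#(\exp v)=Y'^\#(y_n)+O(|v|\,m).
\]
Since $\exp_{y_n}$ is $H$-equivariant, \eqref{eq:jacobi} gives
\[
\tau_v^{-1}Y^\#(\exp v)=Y\cdot v+O(|v|^2\,|Y\cdot v|).
\]
The vector $Y\cdot v$ lies in $N_n$, so it is orthogonal to $Y'^\#(y_n)$. Adding the two estimates proves (b) for small $r$.
\end{proof}

Any point within distance $r$ of $Ky_n$ can be moved by $K$ to a point $\exp_{y_n}v$ with $v\in N_n$ and $|v|\le r$, because a shortest geodesic to an orbit is normal to it.

\begin{corollary}\label{cor:finite}
The action of $T$ on $W$ has only finitely many isotropy algebras $\ft_x$.
\end{corollary}

\begin{proof}
Apply Proposition~\ref{prop:slice}, with $T$ in place of $K$, to a sequence of points with distinct isotropy algebras. By (a) and (b), for large $n$ the algebra $\ft_{x_n}$ has the form $\{Y\in\fh: Y\cdot v_n=0\}$. By (c) there are only finitely many such subspaces.
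\end{proof}

\subsection{The gradient flow}

Let $\mu$ be a moment map and $f=|\mu|^2$. At a point $x$ we have $df=2\iota_{\beta^\#}\omega$ with $\beta=\mu(x)$. By (T2), $|\nabla f(x)|$ is comparable to $|\beta^\#(x)|$.

\begin{proposition}\label{prop:loj}
There are constants $r_0,c_0,N>0$ such that, for every moment map and every closed ball $B$ of radius $r_0$, there is a set $\cC\subset\RR$ of at most $N$ numbers with
\[
|\nabla f|\ge c_0\min\{1,\dist(f,\cC)^{3/4}\}\qquad\text{on }B.
\]
\end{proposition}

\begin{proof}
If not, the statement with $(r_0,c_0,N)=(1/n,1/n,n)$ fails for some moment map $\mu_n$ and some ball centered at a point $x_n$. Pass to a subsequence as in Proposition~\ref{prop:slice}. Since $f$ is invariant, we get a contradiction once we prove an inequality of the stated form at all points $x=\exp_{y_n}v$ with $v\in N_n$ and $|v|\le r$, with constants independent of $n$. We drop the index $n$.

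Let $\fs$ be the Lie algebra of the chosen maximal torus of $H$. For $J\subset\Lambda$ put $\fa_J=\bigcap_{\alpha\in J}\ker\alpha\subset\fs$, and let $b_J$ be the orthogonal projection of $\mu(y)$ to $\fa_J$. We take $\cC=\{|b_J|^2:J\subset\Lambda\}$.

Write $\mu(x)=Y+Y'$ with $Y\in\fh$ and $Y'\in\fh^\perp$. After moving $v$ by an element of $H$, we may assume that $Y\in\fs$. Put $\eta=|(Y+Y')^\#(x)|$. We may assume $\eta\le1$, and we must show that $\dist(f(x),\cC)\lesssim\eta^{4/3}$. By Proposition~\ref{prop:slice}(b),
\[
|Y'|\lesssim\eta,\qquad|Y\cdot v|\lesssim\eta .
\]
Let $J=\{\alpha\in\Lambda:|\alpha(Y)|\le\eta^{2/3}\}$, and write $\fa=\fa_J$ and $b=b_J$. Decompose $Y=Y_0+E$ with $Y_0\in\fa$ and $E\perp\fa$. The weights in $J$ have no common kernel on $\fs\cap\fa^\perp$, and $\alpha(E)=\alpha(Y)$ for $\alpha\in J$. Hence $|E|\lesssim\eta^{2/3}$.

Next decompose $v=v'+v''$, where $v'$ is the component fixed by $\fa$. The weights that occur in $v''$ are not in $J$, so the bound on $Y\cdot v$ gives $|v''|\lesssim\eta^{1/3}$. (If $\eta=0$ it gives $v''=0$.) Consequently
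\[
|Y_0\cdot v''|\le|Y\cdot v''|+|E\cdot v''|\lesssim\eta .
\]

Let $X\in\fa$. The field $X^\#$ vanishes along the path $\exp_y(sv')$, so $\langle\mu,X\rangle$ is constant there. The path $\exp_y(v'+sv'')$, $0\le s\le1$, has speed $O(|v''|)$, and along it $|X^\#|\lesssim|X\cdot v''|$. The projection of $\mu(x)$ to $\fa$ is $Y_0$. Integrating $\iota_{X^\#}\omega$ along the two paths, we find
\[
|\langle Y_0-b,X\rangle|\lesssim|X\cdot v''|\,|v''|\qquad\text{for all }X\in\fa .
\]
The choice $X=Y_0-b$ gives $|Y_0-b|\lesssim\eta^{2/3}$, and the choice $X=Y_0$ gives $|\langle Y_0-b,Y_0\rangle|\lesssim\eta^{4/3}$. Therefore
\[
f(x)-|b|^2=2\langle Y_0-b,Y_0\rangle-|Y_0-b|^2+|E|^2+|Y'|^2=O(\eta^{4/3}).\qedhere
\]
\end{proof}

\begin{corollary}\label{cor:length}
A segment of a trajectory of $-\nabla f$ along which $f$ decreases by $\delta$ has length $O(\delta+\delta^{1/4})$. Every trajectory $x(t)$ exists for all $t\ge0$ and converges to a critical point $x_\infty\in W$.
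\end{corollary}

\begin{proof}
A nonconstant segment of length at most $r_0$ lies in one ball. Parametrizing it by $u=f$, we see that its length is
\[
\int\frac{du}{|\nabla f|}\le\frac1{c_0}\int\Big(1+\sum_{a\in\cC}|u-a|^{-3/4}\Big)du\le\frac{\delta+8N\delta^{1/4}}{c_0}.
\]
In particular $f$ drops by at least a fixed $\delta_0>0$ along any segment of length $r_0$. An arbitrary segment consists of at most $\delta/\delta_0$ pieces of length $r_0$ and one shorter piece, which proves the bound. Since $f\ge0$, forward trajectories have finite length, and $g$ is complete.
\end{proof}

The next lemma is local and is due to Kirwan \cite[\S4]{kirwanbook}. We include the short proof.

\begin{lemma}\label{lem:index}
At a critical point $z$ of $f$ the index of the Hessian is even. If the index is zero, then $z$ is a local minimum.
\end{lemma}

\begin{proof}
Let $\beta=\mu(z)$ and $h=\langle\mu,\beta\rangle$, so that
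\[
f=2h-|\beta|^2+|\mu-\beta|^2,\qquad \tfrac12\Hess_zf=\Hess_zh+|d\mu_z|^2 .
\]
The torus generated by $\beta$ fixes $z$, and $\Hess_zh(w,w')=\omega(\beta\cdot w,w')$. Split $T_zW=V_0\oplus V_1$ into the kernel and the image of $\beta$. By invariance these spaces are orthogonal for $\Hess_zf$, and $\Hess_zf\ge0$ on $V_0$. The sum of the negative eigenspaces is thus a representation of a torus with no nonzero fixed vector, so its dimension is even.

Suppose that the index is zero, and let $R$ be the cross-section at $z$. For $w\in T_zR$ we have $d\mu(\beta\cdot w)=[\beta,d\mu(w)]=0$. So $\Hess_zf=2\Hess_zh$ on $\beta\cdot T_zR$. This subspace is symplectic and $\beta$ is invertible on it, so $\Hess_zh$ is nondegenerate there, hence positive definite. It is the normal space in $R$ to the fixed manifold of $\beta$, along which $h|_R$ is critical with value $|\beta|^2$. Hence $h\ge|\beta|^2$, and so $f\ge|\beta|^2$, near $z$ in $R$. By invariance $f\ge f(z)$ near $z$ in $W$.
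\end{proof}

\begin{proposition}\label{prop:min}
The function $f$ attains its infimum $f_0$, the set $f^{-1}(f_0)$ is connected, and it contains every local minimum of $f$. For all $x\in W$,
\[
d(x,f^{-1}(f_0))\lesssim\delta+\delta^{1/4},\qquad\text{where }\delta=f(x)-f_0 .
\]
\end{proposition}

\begin{proof}
Let $\Sigma$ be the set of local minima, and let $U=\{x:x_\infty\in\Sigma\}$. Fix $z\in\Sigma$. By Proposition~\ref{prop:loj}, $f$ has finitely many critical values near $z$. So there is an open ball about $z$ on which $f\ge f(z)$, and in which every critical point has value $f(z)$ and therefore lies in $\Sigma$. By Corollary~\ref{cor:length}, a trajectory that starts close enough to $z$ stays in any prescribed smaller ball. It follows that $U$ is open, that $x\mapsto x_\infty$ is a continuous retraction of $U$ onto $\Sigma$, and that $f$ is locally constant on $\Sigma$.

By Lemma~\ref{lem:index}, a critical point $z\notin\Sigma$ has index at least $2$. The center-stable manifold theorem \cite[Theorem III.7]{shub} provides an open neighborhood $B_z$ of $z$, and a $C^1$ submanifold of codimension equal to the index, such that every forward trajectory contained in $B_z$ lies in that submanifold. Countably many of the $B_z$ cover the critical points outside $\Sigma$. A trajectory starting in $W\setminus U$ eventually stays in one of them, and the flow at each integer time is an open embedding. So the closed set $W\setminus U$ lies in a countable union of $C^1$ submanifolds of codimension at least $2$. It therefore has zero Hausdorff measure in dimension $\dim W-1$, and $U$ is dense and connected.

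Hence $\Sigma$ is nonempty and connected, and $f$ has a constant value $f_0$ on it. We have $f\ge f_0$ on $U$, hence on $W$, and so $\Sigma=f^{-1}(f_0)$. The distance estimate holds on $U$ by Corollary~\ref{cor:length}, and on $W$ by continuity.
\end{proof}

\subsection{Convexity}

\begin{theorem}\label{thm:tame}
Let $\mu$ be a moment map for a tame action of $K$ on $W$. Then:
\begin{enumerate}[(a)]
\item $\Delta=\mu(W)\cap\ft_+$ is a convex rational polyhedron;
\item the fibers of $\mu$ are connected;
\item the map $\psi:W\to\Delta$ is open;
\item for $\lambda\in\Delta$ and $x\in W$,
\[
d(x,\psi^{-1}(\lambda))\le C_\lambda\big(|\psi(x)-\lambda|^{1/2}+|\psi(x)-\lambda|^2\big),
\]
where $C_\lambda$ depends only on the class of $\lambda$ modulo the center of $\fk$.
\end{enumerate}
\end{theorem}

\begin{proof}
For $\lambda\in\ft_+$ let $\cO$ be the coadjoint orbit of $-\lambda$. The action on $W\times\cO$ is tame by Lemma~\ref{lem:bounded}, and it has moment map $\mu(x)+\nu$. We apply Proposition~\ref{prop:min} to $f_\lambda(x,\nu)=|\mu(x)+\nu|^2$, whose minimum over $\nu$ is $|\psi(x)-\lambda|^2$.

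Since $f_\lambda$ attains its infimum for every $\lambda$, the set $\Delta$ is closed. For $\lambda\in\Delta$ the zero set of $f_\lambda$ is homeomorphic to $\psi^{-1}(\lambda)$, which is therefore connected. So is its quotient $\psi^{-1}(\lambda)/K=\mu^{-1}(\lambda)/K_\lambda$. As $K_\lambda$ is connected, (b) follows. The estimate in Proposition~\ref{prop:min} gives (d), because adding a central element to $\lambda$ changes only the moment map of $W\times\cO$.

Let $x\in W$ and $\xi=\psi(x)$, and let $U$ be a small invariant open neighborhood of $x$ as in the local convexity theorem. Take $\lambda\in\Delta$ close to $\xi$, and let $p$ be the point of $C_x$ nearest to $\lambda$. Then $|p-\xi|\le|\lambda-\xi|$, so $p\in\psi(U)$. Since $\psi(U)\subset C_x$, the function $f_\lambda$ attains a minimum on the open set $U\times\cO$, with value $|p-\lambda|^2$. This local minimum is global, so $\lambda=p$. Thus $\Delta$, $C_x$ and $\psi(U)$ coincide near $\xi$. This proves (c), and shows that $\Delta$ is locally convex and locally polyhedral. A closed, connected, locally convex subset of a Euclidean space is convex, by the Tietze--Nakajima theorem.

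It remains to show that $\Delta$ has finitely many facets and is rational. As in \cite[\S4]{LMTW}, we use isotropy algebras. Let $\Pi$ be the set of simple roots that vanish on $\Delta$. Only finitely many facets lie in the wall of a simple root outside $\Pi$, and coroots serve as their normals. Let $\Phi$ be any other facet, or $\Delta$ itself. On its relative interior $\Phi^\circ$ the simple roots outside $\Pi$ are positive.

Suppose that $\xi=\mu(x)\in\Phi^\circ$, and let $R$ be the cross-section at $x$. Near $x$, each value of $\mu|_R$ is $K_\xi$-conjugate to a point of $\Delta$. That point is killed by $\Pi$, so it is fixed by $K_\xi$. Hence $\mu(R)\subset\Delta$ near $x$, and $\mu|_R$ is a moment map for $T$. Its differential at $x$ has image $\ft_x^\perp\subset\ft$. So $\xi+\ft_x^\perp$ lies in the tangent cone of $\Delta$ at $\xi$, and therefore in the affine span of $\Phi$.

The affine space $\mu(x)+\ft_x^\perp$ depends only on $\ft_x$ and on the component of the fixed set of $\ft_x$ that contains $x$. There are countably many such spaces, and they cover $\Phi^\circ$, so one of them is the affine span of $\Phi$. Each $\ft_x$ is the Lie algebra of a subtorus, and by Corollary~\ref{cor:finite} only finitely many occur. A convex set has at most two facets parallel to a given one, so (a) follows.
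\end{proof}

\section{The case of symplectic Lie algebroids}\label{sec:algebroid}

We now verify tameness for leaves of symplectic Lie algebroids. For the interior of a manifold with a Lie structure at infinity, (T1) is known: completeness and the curvature bound are in \cite{ALN}, and the injectivity radius is treated in \cite{ADG,bui}. The argument below gives the injectivity radius and (T4) together.

We use Yorke's observation \cite{yorke} that on a compact manifold a vector field of small $C^1$ norm has no nonconstant orbit of period $1$. Indeed, such an orbit $\gamma$ would lie in a chart. There $\int_0^1\dot\gamma\,dt=0$, so $\sup|\dot\gamma|$ is at most the oscillation of $\dot\gamma$, which is at most $\sup|\dot\gamma|$ times the Lipschitz constant of the field.

\begin{theorem}\label{thm:main}
Let $(A,\omega)$ be a symplectic Lie algebroid over a compact manifold $M$, and let $K$ act on $A$ by automorphisms that preserve $\omega$. Let $W$ be an invariant leaf over which the anchor is injective. Then the action on $W$ is tame.

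Consequently, every moment map $\mu:W\to\fk^*$ has connected fibers, $\mu(W)\cap\ft_+$ is a convex rational polyhedron, and parts (c) and (d) of Theorem~\ref{thm:tame} hold for the metric on $W$ induced by any invariant bundle metric on $A$.
\end{theorem}

\begin{proof}
Fix an invariant bundle metric on $A$, and let $g$ be its restriction to $TW=A|_W$. Compactness of $M$ gives (T2). The Koszul formula defines a connection on sections of $A$ which restricts to the Levi-Civita connection of $g$. Its curvature is a smooth tensor on $M$, hence bounded. Its geodesic spray is a vector field on the compact unit sphere bundle of $A$, so $g$ is complete.

Embed $A$ isometrically in a trivial bundle. For $u\in A_x$, let $\tilde u$ be the section of $A$ obtained by projecting the constant section $u$. Then $\tilde u(x)=u$ and $\|\tilde u\|_{C^1}\lesssim|u|$. Since $K$ acts smoothly on $A$,
\begin{equation}\label{eq:move}
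\sup_M|e^{tX}\cdot\tilde u-\tilde u|\lesssim|t|\,|X|\,|u| .
\end{equation}
On $W$ this gives $|[\tilde u,X^\#]|\lesssim|X||u|$. The identity $\nabla_uX^\#=\nabla_{X^\#}\tilde u+[\tilde u,X^\#]$ at $x\in W$ now proves (T3).

Fix $x\in W$ and a small $X\in\fk$. For small $u\in A_x$, let $\gamma$ be the trajectory through $x$ of the vector field $X^\#+\rho\tilde u$ on $M$. The curve $z(t)=e^{-tX}\gamma(t)$ is a trajectory of the time-dependent field $\rho(e^{-tX}\cdot\tilde u)$. So it lies in $W$ and has speed $O(|u|)$. By \eqref{eq:jacobi} it lifts through $\exp_x$ to a curve $\zeta(t)$ in $T_xW$, for $0\le t\le1$, with $\zeta(0)=0$ and $|\zeta|\lesssim|u|$. We have $\tilde u(\exp_x\zeta)=\tau_\zeta u+O(|\zeta||u|)$. Together with \eqref{eq:jacobi} and \eqref{eq:move}, this yields
\[
\dot\zeta=u+O\big(|u|(|u|+|X|)\big).
\]
Hence the continuous map $P(u)=\zeta(1)$ satisfies $|P(u)-u|\le|u|/2$ whenever $|u|$ and $|X|$ are below a threshold that is independent of $x$.

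Suppose now that $w\in T_xW$ is small and $\exp_xw=e^{-X}x$. The map $u\mapsto w+u-P(u)$ preserves the closed ball of radius $2|w|$. By Brouwer's theorem there is a $u$ with $P(u)=w$ and $|u|\le2|w|$. For this $u$ we have $z(1)=e^{-X}x$, that is, $\gamma(1)=x$. The field $X^\#+\rho\tilde u$ has small $C^1$ norm on $M$, so $\gamma$ is constant. Since $\rho$ is injective at $x$, we conclude that
\[
X^\#(x)=-u\quad\text{in }T_xW .
\]
For $X=0$ this gives $u=0$ and $w=P(0)=0$. So there are no short geodesic loops, and (T1) holds. For general $X$, take $w$ of minimal length. Then $|X^\#(x)|\le2d(x,e^{-X}x)=2d(x,e^Xx)$, which is (T4). The remaining assertions follow from Theorem~\ref{thm:tame}.
\end{proof}

\begin{remark}
On a compact $b$-, $b^m$- or log symplectic manifold, the theorem applies to each component of the complement of the exceptional hypersurface. On a compact regular Poisson manifold it applies to each invariant symplectic leaf, compact or not. The fields $X^\#$ are not required to come from sections of $A$. This matters for scattering structures, where rotations have unbounded length.
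\end{remark}

\section{Which modular weights can coexist}\label{sec:weights}

Let $M$ be compact and connected, and let $Z=Z_1\cup\dots\cup Z_m$ be a simple normal crossing divisor. This means that the $Z_i$ are closed connected embedded hypersurfaces, and that those through any one point are distinct coordinate hyperplanes in some chart. The vector fields tangent to all the $Z_i$ are the sections of a Lie algebroid $A$, and a \textbf{log symplectic form} is a symplectic form $\omega$ on $A$. The \textbf{symplectic leaves} are those of the Poisson structure $\rho\,\omega^{-1}\rho^*$. The leaves of $A$ itself are called \textbf{strata}. A stratum has \textbf{type} $I$ if its points lie on $Z_i$ exactly when $i\in I$.

Let $K$ act on $(M,Z,\omega)$. Choose invariant functions $r_i:M\to[0,1]$ that are smooth and positive off $Z_i$, and that equal the distance to $Z_i$ near $Z_i$ for an invariant metric on $M$. Then $d\log r_i$ is a smooth section of $A^*$. Following \cite{GMPS,LLSS}, we call the action \textbf{Hamiltonian} if on $M\setminus Z$ it has a moment map of the form
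\[
\mu=\mu_0+\sum_iv_i\log r_i,\qquad\mu_0\in C^\infty(M,\fk).
\]
The vectors $v_i$ are the \textbf{modular weights}, and they are central by equivariance. Let $V_I$ be the span of the $v_i$ with $i\in I$, and let $V$ be the span of all of them. On a stratum $F$ of type $I$ we put
\[
\psi_F=q(\mu_0)+\sum_{j\notin I}v_j\log r_j .
\]
For each component $W$ of $M\setminus Z$, the set $\Delta_W=\psi(W)$ is a convex rational polyhedron by Theorem~\ref{thm:main}.

\begin{theorem}\label{thm:weights}
Let $W$ be a component of $M\setminus Z$.
\begin{enumerate}[(a)]
\item The recession cone of $\Delta_W$ is generated by the vectors $-v_i$ for which $Z_i$ meets $\overline W$.
\item If $F\subset\overline W$ is a stratum of type $I$ and $\cL\subset F$ is any symplectic leaf, then
\[
\psi_F(\cL)+V_I=\Delta_W+V_I .
\]
\item If $M$ has a compact stratum of type $I$, then $V_I=V$.
\item The subspace $V$ is rational. The image of $\Delta_W$ in $\ft/V$ is a compact polytope that does not depend on $W$.
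\end{enumerate}
\end{theorem}

\begin{proof}
Near each point of $\overline W$, the set $W$ is a union of coordinate orthants. In particular, a stratum that meets $\overline W$ is contained in it.

(a) On $W$, the map $\psi$ differs by a bounded amount from the sum of the terms $v_i\log r_i$ with $Z_i\cap\overline W\neq\emptyset$. Since $\log r_i\le0$, this gives one inclusion. If $Z_i$ meets $\overline W$, then $\overline W$ contains a point of a stratum of type $\{i\}$. As we approach that point, $\psi=v_i\log r_i+O(1)$. So $-v_i$ is a recession direction of the closed convex set $\Delta_W$.

(b) We first prove the statement with $F$ in place of $\cL$. Let $p\in F$, take $x_n\in W$ converging to $p$ in $M$, and put $\zeta_n=\sum_{i\in I}v_i\log r_i(x_n)$. Then $\psi(x_n)-\zeta_n\to\psi_F(p)$. The polyhedron $\Delta_W+V_I$ is closed, so it contains $\psi_F(p)$.

Conversely, let $\lambda\in\Delta_W$. By (a) we have $\lambda+\zeta_n\in\Delta_W$, and $\psi(x_n)-(\lambda+\zeta_n)$ is bounded. The $\zeta_n$ are central. By Theorem~\ref{thm:tame}(d), there are paths in $W$ of uniformly bounded length from $x_n$ to points $x_n'$ with $\psi(x_n')=\lambda+\zeta_n$. Along these paths each $\log r_j$ varies by a uniformly bounded amount, because $d\log r_j$ is a bounded section of $A^*$. Parametrized on $[0,1]$ with constant speed, the paths are uniformly Lipschitz in $M$. So a subsequence converges to a path from $p$ to a point $p'$. On the limit path $r_j$ vanishes exactly for $j\in I$, so $p'\in F$. Finally,
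\[
\psi_F(p')=\lim\Big(\lambda+\zeta_n-\sum_{i\in I}v_i\log r_i(x_n')\Big)\in\lambda+V_I .
\]

It remains to see that all symplectic leaves in $F$ have the same image modulo $V_I$. For $i\in I$ define a section $s_i$ of $A$ by $\iota_{s_i}\omega=d\log r_i$. Its flow preserves $\omega$ and the strata, and permutes the symplectic leaves. It preserves $\mu$ on $M\setminus Z$ because $r_i$ is invariant, so by continuity it preserves $\psi_F$ modulo $V_I$. At $p\in F$, the space $A_p^*$ is spanned by $\rho^*T_p^*M$ and the forms $d\log r_i$ with $i\in I$. Hence $T_pF$ is spanned by the tangent space of the symplectic leaf and the vectors $\rho s_i(p)$. Since $F$ is connected, the group generated by these flows acts transitively on the symplectic leaves in $F$.

(c) Let $F$ be a compact stratum of type $I$. Call a component $W$ \emph{good} if $\Delta_W$ is bounded modulo $V_I$. The function $\psi_F$ is bounded, so by (b) any component whose closure contains $F$ is good. Suppose that $W$ is good. By (a), $v_j\in V_I$ for every $Z_j$ that meets $\overline W$. If $W'$ is adjacent to $W$ along a stratum of type $\{j\}$, then (b) gives $\Delta_{W'}+\RR v_j=\Delta_W+\RR v_j$, so $W'$ is good. Removing the strata of codimension at least $2$ does not disconnect $M$. Hence every component is good, and every $v_j$ lies in $V_I$.

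(d) A stratum of maximal codimension in $\overline W$ is compact. By (a) and (c), $V$ is the span of the recession cone of the rational polyhedron $\Delta_W$. So $V$ is rational, and $\Delta_W$ is bounded modulo $V$. By (b), adjacent components have the same image in $\ft/V$.
\end{proof}

By (c), if some weight is nonzero, then every $Z_i$ of weight zero must cross a component of nonzero weight. This is what happens in the example of \cite[\S6.1]{GMPS}.

When there are no crossings, each $Z_i$ is a compact stratum, and we obtain the following form of the results of \cite{GMPS} for arbitrary $K$ and arbitrary leaves. In this generality the dichotomy itself was first proved in \cite{BDM}.

\begin{corollary}
Suppose that $Z$ is smooth and nonempty. Then one of the following holds.
\begin{enumerate}[(a)]
\item All modular weights vanish, $\psi(M)$ is a convex polytope, and $\psi(\cL)=\psi(M)$ for every symplectic leaf $\cL$ of $M$.
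\item All modular weights are nonzero and span one rational line $V$. Each component $W$ of $M\setminus Z$ has one end, or two ends whose weights point in opposite directions. The polyhedra $\Delta_W$ project to a single polytope in $\ft/V$, which is also the image of every symplectic leaf in $Z$.
\end{enumerate}
\end{corollary}

\begin{proof}
Everything except the statement about ends is contained in Theorem~\ref{thm:weights}. The ends of $W$ are represented by the components of the sets $W\cap\{r_i<\varepsilon\}$. Fix $\lambda\in\Delta_W$. Applying Theorem~\ref{thm:tame}(d) as above to a point with $\log r_i=-t$, we see that an end at $Z_i$ meets $\psi^{-1}(\lambda-tv_i)$ for all large $t$. For large $t$ this fiber lies in the disjoint union of the ends, and it is connected. So two different ends cannot have weights that point in the same direction.
\end{proof}

\section{Final remarks}\label{sec:final}

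\subsection{Bounded geometry is not enough}

One might hope that Theorem~\ref{thm:tame} holds for every action that preserves a compatible metric of bounded geometry. This is false, even for free torus actions that satisfy (T3). The example uses the matrices that appear in the construction of Inoue surfaces.

Let $B\in SL(3,\mathbb Z)$ have characteristic polynomial $t^3-t-1$, and let $a>1$ be its real eigenvalue. Write $\RR^3=E\oplus L$, where $B$ acts on the line $L$ by $a$, and on the plane $E$ by $a^{-1/2}$ times a rotation for a suitable Euclidean norm. On $T^*\TT^3$ use linear angle coordinates $(\varphi,\chi)\in E\oplus L$ and dual momenta $(p,s)\in E^*\oplus L^*$. The open set $W=\{p\ne0\}$ is connected, and it carries the complete metric
\[
g=\frac{|dp|^2}{|p|^2}+|p|^2|d\varphi|^2+|p|^4ds^2+\frac{d\chi^2}{|p|^4},
\]
which is compatible with the canonical symplectic form.

The cotangent lift of $B$ multiplies $|p|$ by $a^{1/2}$ and $s$ by $a^{-1}$, so it preserves $g$. Together with $\TT^3$ and the translations in $s$, it generates a group of symplectic isometries that acts cocompactly on $W$ and normalizes $\TT^3$. This gives (T1) and (T2), with bounds on all derivatives of the curvature. As the action of $\TT^3$ is free, it also gives $|\nabla X^\#|\lesssim|X^\#|$, and hence (T3). Yet the image of the moment map is the complement of a line in $\RR^3$, which is not convex. So (T4) cannot be omitted.

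\subsection{Leaves of arbitrary Poisson manifolds}

Let $K$ act on a compact Poisson manifold, and let $W$ be an invariant symplectic leaf that admits a moment map. Is $\mu(W)\cap\ft_+$ convex, and are the fibers of $\mu$ connected? Theorem~\ref{thm:main} gives a positive answer when $W$ is a leaf, with injective anchor, of an equivariant symplectic Lie algebroid. We do not know the answer in general. The cotangent Lie algebroid provides a natural complete metric on $W$, but this metric need not satisfy (T2), and the proof of Proposition~\ref{prop:loj} does not apply to it.

\begin{thebibliography}{99}

\bibitem{ALN} B. Ammann, R. Lauter and V. Nistor, \emph{On the geometry of Riemannian manifolds with a Lie structure at infinity}, arXiv:math/0201202.

\bibitem{ADG} P. Antonini, G. De Philippis and N. Gigli, \emph{The injectivity radius of Lie manifolds}, arXiv:1707.07595.

\bibitem{atiyah} M. F. Atiyah, \emph{Convexity and commuting Hamiltonians}, Bull. London Math. Soc. 14 (1982), 1--15.

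\bibitem{BDM} J. Brieva, A. Dancer and E. Miranda, \emph{Stratified singular symplectic reduction}, arXiv:2612.05395.

\bibitem{bui} Q.-T. Bui, \emph{Injectivity radius of manifolds with a Lie structure at infinity}, arXiv:2010.02764.

\bibitem{cheeger} J. Cheeger, \emph{Some examples of manifolds of nonnegative curvature}, J. Differential Geom. 8 (1973), 623--628.

\bibitem{fisher} J. Fisher, \emph{Morse theory with the norm-square of a hyperk\"ahler moment map}, arXiv:1205.4260.

\bibitem{GK} K. Grove and H. Karcher, \emph{How to conjugate $C^1$-close group actions}, Math. Z. 132 (1973), 11--20.

\bibitem{GLPR} M. Gualtieri, S. Li, \'A. Pelayo and T. Ratiu, \emph{The tropical momentum map: a classification of toric log symplectic manifolds}, arXiv:1407.3300.

\bibitem{GMPS} V. Guillemin, E. Miranda, A. R. Pires and G. Scott, \emph{Convexity for Hamiltonian torus actions on $b$-symplectic manifolds}, arXiv:1412.2488.

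\bibitem{GMW} V. Guillemin, E. Miranda and J. Weitsman, \emph{Convexity of the moment map image for torus actions on $b^m$-symplectic manifolds}, arXiv:1801.01097.

\bibitem{GS} V. Guillemin and S. Sternberg, \emph{Convexity properties of the moment mapping}, Invent. Math. 67 (1982), 491--513.

\bibitem{HNP} J. Hilgert, K.-H. Neeb and W. Plank, \emph{Symplectic convexity theorems and coadjoint orbits}, Compositio Math. 94 (1994), 129--180.

\bibitem{kirwanbook} F. Kirwan, \emph{Cohomology of quotients in symplectic and algebraic geometry}, Princeton University Press, 1984.

\bibitem{kirwan} F. Kirwan, \emph{Convexity properties of the moment mapping, III}, Invent. Math. 77 (1984), 547--552.

\bibitem{knop} F. Knop, \emph{Convexity of Hamiltonian manifolds}, arXiv:math/0112144.

\bibitem{lerman} E. Lerman, \emph{Gradient flow of the norm squared of a moment map}, arXiv:math/0410568.

\bibitem{LMTW} E. Lerman, E. Meinrenken, S. Tolman and C. Woodward, \emph{Non-abelian convexity by symplectic cuts}, Topology 37 (1998), 245--259.

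\bibitem{LLSS} Y. Lin, Y. Loizides, R. Sjamaar and Y. Song, \emph{Log symplectic manifolds and $[Q,R]=0$}, arXiv:2008.12728.

\bibitem{MS} E. Miranda and G. Scott, \emph{The geometry of $E$-manifolds}, Rev. Mat. Iberoam. 37 (2021), 1207--1224.

\bibitem{neeman} A. Neeman, \emph{The topology of quotient varieties}, Ann. of Math. 122 (1985), 419--459.

\bibitem{shub} M. Shub, \emph{Global stability of dynamical systems}, Springer, 1987.

\bibitem{sjamaar} R. Sjamaar, \emph{Convexity properties of the moment mapping re-examined}, Adv. Math. 138 (1998), 46--91.

\bibitem{woodward} C. Woodward, \emph{Localization for the norm-square of the moment map and the two-dimensional Yang--Mills integral}, arXiv:math/0404413.

\bibitem{yorke} J. A. Yorke, \emph{Periods of periodic solutions and the Lipschitz constant}, Proc. Amer. Math. Soc. 22 (1969), 509--512.

\end{thebibliography}

\end{document}
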